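\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\pd{\partial}
\def\zb{\bar z}
\def\tb{\bar\tau}
\def\R{{\cal R}}
\def\w{{\rm w}}
\def\n{{\rm n}}
\def\e{{\rm e}}
\def\s{{\rm s}}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\Res}{\mathop{\mathrm{Res}}}

\begin{document}
\begin{titlepage}
\vskip 2cm
\begin{center}
{\Large \bf Transformations of triangle ladder diagrams\\[2mm]
with many rails in arbitrary dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{abstract}
It is shown that the triangle ladder diagram with $N+1$ rails and $M$ rungs, which has $NM$ loops,
equals an explicit $(N+M)$-fold Mellin--Barnes integral in Euclidean space of any dimension $d\ge2$.
The same integral gives the corresponding half-diamond and the corresponding diamond, which is the
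Basso--Dixon fishnet. The lines carry conformal indices with $2(N+M)-1$ free parameters.
Paper arXiv:0911.1979 [hep-th] treated $d=4$, $N=1$ and unit indices, and explicit results for all $N$ have
since been found for $d=2$ and $d=4$. In the present proof the vertices are removed one at a time and the
answer is reconstructed from its poles in $d$. Neither the value of a known ladder nor the completeness of a
basis of eigenfunctions is needed.
\vskip 1cm
\noindent Keywords: UD functions, Basso--Dixon diagrams, Mellin--Barnes integrals.
\end{abstract}
\end{titlepage}

\section{Introduction}

The four-dimensional triangle ladder with $M$ rungs was calculated in Refs.~\cite{UD}, and its value is the UD
function $\Phi^{(M)}$. Kondrashuk and Vergara \cite{KV} carried its dual space image by conformal substitutions
first to a diamond and then to a half-diamond, and so expressed all three diagrams by $\Phi^{(M)}$. This is what the
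proof of Fourier invariance of the UD functions in Ref.~\cite{KK} requires. Such an invariance is now known for every
massless scalar three-point function of suitable degree \cite{Fourier}. What remains special about ladders is that
the common value of the three diagrams can be found at any number of loops.

This evaluation has been extended in two directions. Conformal ladders with general indices are known in any dimension
$d$ \cite{Isaev,LS,DIS}. Diamonds with $N$ rows of vertices instead of one, the Basso--Dixon diagrams, are known as
determinants for $d=4$ \cite{BD,BDproof} and for $d=2$ \cite{DKO}. The closest work with both $d$ and $N$ arbitrary is
Ref.~\cite{DFO}. There the diagram is expanded in eigenfunctions which carry $O(d)$ tensor indices. Their overlaps with
the external points are worked out only for $N\le2$, and already for $N=2$ they are much more involved than in two or
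four dimensions. To our knowledge, no explicit formula for general $d$ and $N$ has been given.
In this paper we prove such a formula, Eq.~(\ref{main}).

Section 2 defines the diagrams. Section 3 relates the triangle ladder, the diamond and the half-diamond and states the
result. Section 4 treats a single vertex, and Section 5 applies its two identities to arbitrary $N$ and $M$.
Section 6 expands the Mellin--Barnes (MB) integral in a series, and Section 7 identifies this series with that of the
diagram. The Conclusion gives the formula for uniform indices, with checks and an example.

\section{Definition of the diagrams}

Let $d\ge2$ be an integer, $\mu=d/2$, $\lambda=\mu-1$ and $Dy=d^dy/\pi^\mu$. As in Ref.~\cite{KV} we write
$[xy]=(x-y)^2$ and $[12]=[x_1x_2]$. A line of index $\nu$ is the factor $[xy]^{-\nu}$.

Take vertices $y_{ij}$ in rows $i=1,\dots,N$, counted from north to south, and columns $j=1,\dots,M$, counted from
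west to east. Put $y_{i0}=x_1$, $y_{N+1,j}=x_2$, $y_{i,M+1}=x_3$ and $y_{0j}=x_4$. The diamond is
\begin{equation}
D=\int\prod_{i,j}Dy_{ij}\;\prod_{i=1}^{N}\prod_{j=0}^{M}[y_{ij}\,y_{i,j+1}]^{-h_{ij}}
\prod_{i=0}^{N}\prod_{j=1}^{M}[y_{ij}\,y_{i+1,j}]^{-v_{ij}}. \label{diamond}
\end{equation}
With $L=N+M$, the indices are built from complex parameters $a_1,\dots,a_L$ and $b_1,\dots,b_L$,
\begin{equation}
h_{ij}=a_{N+1+j-i}+b_{i+j},\qquad v_{ij}=\mu-a_{N+j-i}-b_{i+j}. \label{indices}
\end{equation}
This is the assignment of Ref.~\cite{Zam} for a square lattice. It has $2L-1$ independent parameters. We say that
$y_{ij}$ lies on the diagonal $k=N+j-i$. With $l=i+j-1$, its west, north, east and south lines have the indices
\begin{equation}
\nu_\w=a_k+b_l,\quad \nu_\n=\mu-a_{k+1}-b_l,\quad \nu_\e=a_{k+1}+b_{l+1},\quad \nu_\s=\mu-a_k-b_{l+1}. \label{vertex}
\end{equation}
Their sum is $d$. Hence $D$ is conformally covariant and can be written on the sphere, with chordal distances.

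By power counting on the sphere, $D$ converges absolutely if $\sum\re\nu<\mu(|S|-1)$ for every set $S$ of two or more
vertices with at most one external point, the sum running over the lines inside $S$. These inequalities define an open
convex domain $\cal D$. It contains the set
\[
{\cal T}=\{\re a_k=0,\ \re b_l=h\ \mbox{for all}\ k,l\},\qquad 0<h<\mu .
\]
Indeed, on $\cal T$ the real parts of the indices are $h$ for horizontal and $\mu-h$ for vertical lines. The lines of
either kind inside $S$ form a forest, and the two forests cannot both connect $S$.

\section{Dual representation and the common value}

Let $\Delta_i$ be the sum of the indices at $x_i$, and let
\[
\sigma=\tfrac12(\Delta_1+\Delta_3-\Delta_2-\Delta_4)=\sum_{l=1}^L(a_l+b_l)-M\mu .
\]
The conformal substitution of Ref.~\cite{KV}, an inversion about $x_4$, applies to Eq.~(\ref{diamond}) without change.
The Jacobians remove all the lines to $x_4$, and we get
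\begin{equation}
D=\frac{[24]^{\sigma}\,[14]^{\Delta_2-\Delta_1+\sigma}}{[34]^{\Delta_3}\,[12]^{\Delta_2+\sigma}}\,H(z,\zb),\qquad
z\zb=\frac{[23][14]}{[12][34]},\quad (1-z)(1-\zb)=\frac{[13][24]}{[12][34]}. \label{conf}
\end{equation}
Here $H$ is the half-diamond, that is, the diagram without the lines to $x_4$, taken at
\[
x_2=0,\qquad x_1^2=1,\qquad 2x_1\cdot x_3=z+\zb,\qquad x_3^2=z\zb\equiv u .
\]
If $x_1$ is sent to infinity instead of $x_4$, we obtain the dual image of a momentum diagram with external momenta
$p_1=x_3-x_4$, $p_2=x_2-x_3$ and $p_3=x_4-x_2$. It has $N+1$ rails, which start at the vertex where $p_3$ enters, and $M$
rungs across them. By Eq.~(\ref{conf}) this triangle ladder equals
\[
\frac{(p_3^2)^{\sigma}}{(p_1^2)^{\Delta_3}}\,H(z,\zb),\qquad z\zb=\frac{p_2^2}{p_1^2},\quad
(1-z)(1-\zb)=\frac{p_3^2}{p_1^2}.
\]
For $d=4$, $N=1$ and unit indices these are the relations of Ref.~\cite{KV}. The problem is to find $H$.

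To fix a normalization, define for subsets $K\subset\{1,\dots,L\}$
\begin{gather}
g_l(K)=\prod_{k\in K}\Gamma(a_k+b_l)\prod_{k\notin K}\Gamma(\mu-a_k-b_l), \nonumber\\
K_l=\bigl\{N+1-i+\min(M,\max(0,l-i)):\ i=1,\dots,N\bigr\}, \label{K}\\
G=u^{a_{M+1}+\dots+a_L}\,H(z,\zb)\prod_{l=1}^Lg_l(K_l). \label{G}
\end{gather}
Our result is the following. {\it Let $N,M\ge1$, $(a,b)\in{\cal D}$, $0<\re(a_k+b_l)<\mu$ for all $k,l$, and
$z\notin[0,\infty)$. Then}
\begin{multline}
G=\frac{(-z)^{a_1+\dots+a_L}}{N!\,M!\,(1-z)^{\sigma}}\int\frac{d^Ns\,d^Mt}{(2\pi i)^L}\;
(-\zb)^{s_1+\dots+s_N}(-z)^{t_1+\dots+t_M}\\
\times\frac{\prod_{l=1}^L\Bigl[\prod_{r=1}^N\Gamma(a_l-s_r)\Gamma(b_l+s_r)
\prod_{k=1}^M\Gamma(-a_l-t_k)\Gamma(\mu-b_l+t_k)\Bigr]}
{\prod_{r\ne r'}\Gamma(s_r-s_{r'})\,\prod_{k\ne k'}\Gamma(t_k-t_{k'})\,
\prod_{r,k}\Gamma(-s_r-t_k)\Gamma(\mu+s_r+t_k)}. \label{main}
\end{multline}
The contours are vertical lines on which all the arguments in the numerator have positive real part, and the powers take
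principal values. Let $Y=\sum|\im s_r|+\sum|\im t_k|$. Up to powers of $Y$, the numerator is bounded by $e^{-\pi LY}$
and the inverse denominator by $e^{\pi(L-1)Y}$, so the integral converges absolutely. Both sides are holomorphic in
$(a,b)$, and it suffices to prove Eq.~(\ref{main}) at generic points of $\cal T$.

We use two general properties of convergent Euclidean integrals. Fix the direction of $x_3$ and put $\rho=|z|$.
\begin{itemize}
\item[(A)] The Mellin transform $\int_0^{1/2}d\rho\,\rho^{-w-1}H$ is meromorphic jointly in $w$ and in the indices of
all the lines, taken in the domain of convergence. Its poles lie on hyperplanes $w=\omega+n$, $n=0,1,\dots$, where
$\omega$ is the scaling degree of a set of vertices that shrinks together with $x_2$ and $x_3$. The polar parts give the
terms $\rho^w\ln^p\rho$ of the expansion at $\rho\to0$. Smooth weights in the integrand do not affect these statements
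\cite{Mellin}.
\item[(B)] $H$ is real-analytic for $z\ne0,1$. As an integral of a product of powers of polynomials it has a regular
singularity at $\rho=0$, so its expansion converges to it for small $\rho$ \cite{Nilsson}.
\end{itemize}
Note that $\omega$ in (A) does not depend on the indices of the lines which end at $x_1$ or $x_4$.

\section{Transformations of one vertex}

Consider one vertex with the indices (\ref{vertex}), and put
\[
\delta=a_{k+1}-a_k=\nu_\e+\nu_\s-\mu=\mu-\nu_\w-\nu_\n .
\]
Let $X(\nu)$ be the integral over this vertex with its neighbours $y_\w,y_\n,y_\e,y_\s$ fixed, multiplied by
$\Gamma(\nu_\w)\Gamma(\nu_\n)\Gamma(\nu_\e)\Gamma(\nu_\s)$. The star--triangle relation \cite{Unique} reads
\[
\int\frac{Dy}{[yy_1]^{\nu_1}[yy_2]^{\nu_2}[yy_3]^{\nu_3}}=
\frac{\prod_i\Gamma(\mu-\nu_i)/\Gamma(\nu_i)}{[y_2y_3]^{\mu-\nu_1}[y_3y_1]^{\mu-\nu_2}[y_1y_2]^{\mu-\nu_3}},
\qquad \nu_1+\nu_2+\nu_3=d .
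\]
A line of index $\delta$ between $y_\w$ and $y_\n$ closes a triangle with total index $\mu$. Replace it by a star. The
old vertex is then a star with indices $\mu-\delta,\nu_\e,\nu_\s$, and we replace it by a triangle. This gives the
familiar identity
\begin{equation}
[y_\w y_\n]^{-\delta}X(\nu_\w,\nu_\n,\nu_\e,\nu_\s)=
[y_\e y_\s]^{-\delta}X(\mu-\nu_\n,\mu-\nu_\w,\mu-\nu_\s,\mu-\nu_\e). \label{cross}
\end{equation}
It is derived for small $\re\delta>0$ and continues to $\cal T$. The new indices are the old ones with $a_k$ and
$a_{k+1}$ exchanged.

In the second identity the west and north lines are replaced by a function $\varphi(y)$. Let $\delta\ne0$ be imaginary
and $0<\re\nu_\e<\mu$. For every $n_0$, if $\varphi$ has compact support and sufficiently many derivatives, then
\begin{equation}
\int\frac{Dy\;\varphi(y)}{[yy_\e]^{\nu_\e}[yy_\s]^{\nu_\s}}=\varphi_1+
\frac{\Gamma(\mu-\nu_\e)\Gamma(\mu-\nu_\s)}{\Gamma(\nu_\e)\Gamma(\nu_\s)}\,
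\frac{\Gamma(\delta)}{\Gamma(\mu-\delta)}\,\frac{\varphi_2}{[y_\e y_\s]^{\delta}}, \label{split}
\end{equation}
where $\varphi_1$ and $\varphi_2$ are $C^{n_0}$ functions of $y_\e,y_\s$ and of any other arguments of $\varphi$.
Moreover, $\varphi_2$ is the sum of the terms $m\le n_0$ of
\begin{equation}
\R\varphi=\sum_{m\ge0}\frac{(-[y_\e y_\s]/4)^m}{m!\,(\beta-\lambda)_m}
\Bigl\langle(\tau\tb)^m\,(\pd^{2m}\varphi)(\tau y_\e+\tb y_\s)\Bigr\rangle,\qquad
\alpha=\mu-\nu_\s,\quad\beta=\mu-\delta . \label{R}
\end{equation}
Here $\tb=1-\tau$, and the brackets denote the average over $0<\tau<1$ with weight
$\tau^{\alpha-1}\tb^{\beta-\alpha-1}$, so that
$\langle\tau^p\tb^q\rangle=(\alpha)_p(\beta-\alpha)_q/(\beta)_{p+q}$. The series (\ref{R}) is known from the operator
product expansion \cite{DO}.

To prove Eq.~(\ref{split}), take $\varphi=e^{iP\cdot y}$. With Schwinger parameters the l.h.s. becomes
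\[
\frac{(P^2/4)^\delta}{\Gamma(\nu_\e)\Gamma(\nu_\s)}\int_0^1d\tau\,\tau^{\nu_\e-1}\tb^{\nu_\s-1}
e^{iP\cdot(\tau y_\e+\tb y_\s)}\;2\zeta^{-\delta/2}K_\delta(2\sqrt\zeta),\qquad
\zeta=\tfrac14\tau\tb P^2[y_\e y_\s],
\]
where $K_\delta$ is the Macdonald function. The difference
\[
2\zeta^{-\delta/2}K_\delta(2\sqrt\zeta)-\Gamma(\delta)\,\zeta^{-\delta}\sum_{m\le n_0}\frac{\zeta^m}{m!\,(1-\delta)_m}
\]
is $C^{n_0}$ on $[0,\infty)$, and its derivatives grow at most as powers. Its integral with the Fourier image of
$\varphi$ is therefore a $C^{n_0}$ function $\varphi_1$. The subtracted terms give $\varphi_2$, because
$1-\delta=\beta-\lambda$. By a partition of unity, Eq.~(\ref{split}) holds also on the sphere, and Eq.~(\ref{R}) then
gives $\varphi_2$ to order $n_0$ at $y_\e=y_\s$ in a flat chart.

\section{Transformations for arbitrary numbers $N$ and $M$}

In this section $(a,b)$ is a generic point of $\cal T$. We first show that $G$ is symmetric in $a_1,\dots,a_L$, by
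Baxter's argument for commuting transfer matrices \cite{Baxter}.

The east and south neighbours of $y_{ij}$ are the north and west neighbours of $y_{i+1,j+1}$. Thus Eq.~(\ref{cross})
moves a line of index $\delta=a_{k+1}-a_k$ along the diagonal $k$ and exchanges $a_k$ with $a_{k+1}$ at each vertex it
passes. The gamma functions in $X$ make the same exchange in the factors $g_l(K_l)$ of Eq.~(\ref{G}). This follows from
three properties of the sets (\ref{K}). If a horizontal line has index $a_k+b_l$, then $k\in K_l$. If a vertical line has
index $\mu-a_k-b_l$, then $k\notin K_l$. If $b_l$ occurs at no vertex of the diagonal $k$, then $K_l$ contains both or
neither of $k$ and $k+1$, and $g_l(K_l)$ is already symmetric.

After the last vertex of the diagonal there are three cases.
\begin{itemize}
\item For $k<M$ the moving line merges with the line from $y_{N,k+1}$ to $x_2$. An index of the form $\mu-a_{k+1}-b_l$
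becomes $\mu-a_k-b_l$.
\item For $k>M$ it merges with the line from $y_{L-k+1,M}$ to $x_3$. An index $a_k+b_l$ becomes $a_{k+1}+b_l$.
\item For $k=M$ it is the factor $u^{a_M-a_{M+1}}$, which makes the exchange in the power of $u$ in Eq.~(\ref{G}).
\end{itemize}
At the start of the diagonal we split the moving line off the line from $x_4$ to $y_{1,k-N}$ if $k>N$, or from $x_1$ to
$y_{N-k,1}$ if $k<N$. This makes the exchange in that line too. For $k=N$ it costs a power of $[14]$, which does not
enter $H$. No other line contains $a_k$ or $a_{k+1}$, so $G$ is symmetric.

Next we find the expansion of $G$ at small $z$. Multiply each line that ends at $x_1$ or $x_4$ by its chordal length to
the power $\kappa$, and denote the product of these lines by $\varphi$. It is a function of the first column and the
first row, and for large $\re\kappa$ it has as many derivatives on the sphere as we need. Integrate over the vertices
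column by column, each column from north to south.

When the turn of $y_{ij}$ comes, its west and north lines have been absorbed in $\varphi$, and Eq.~(\ref{split}) applies.
In the first term we replace $\varphi$ by $\varphi_1$ and go on. The second term contains an extra line of index
$\delta$, which we move to the end of the diagonal. This is allowed, because $\varphi_2$ does not depend on
$y_{i+1,j+1},y_{i+2,j+2},\dots$. The rest of the diagram then has the form (\ref{indices}) again, with the parameters in
the positions $k$ and $k+1$ exchanged. All the integrals converge absolutely, since $\varphi$ is bounded and the real
parts of the indices never change. The power of $u$ in front always equals the sum of the parameters in the last $N$
positions. After $NM$ steps we have a sum of $2^{NM}$ terms of the form
\begin{equation}
u^{a_I}\times(\mbox{a $C^{n_0}$ function of }x_3),\qquad a_I=\sum_{r\in I}a_r,\quad
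I\subset\{1,\dots,L\},\quad |I|=N. \label{terms}
\end{equation}

To reach $I_0=\{1,\dots,N\}$, each of $N$ parameters must pass each of the other $M$. Hence $I_0$ arises only if the
second term is chosen at every step. The vertex $y_{ij}$ then exchanges $a_{N+1-i}$ with $a_{N+j}$. The first ratio of
gamma functions in Eq.~(\ref{split}), together with those from Eq.~(\ref{cross}), makes this exchange in the factors
$g_l$ with $l\ge i+j$. So in $g_l$ the parameter $a_{N+1-i}$ advances by $\min(M,\max(0,l-i))$ positions. By
Eq.~(\ref{K}), this turns $g_l(K_l)$ into $g_l(I_0)$. The Taylor series of the function in Eq.~(\ref{terms}) is obtained
by applying the operators (\ref{R}), which preserve the degree of polynomials.

By (A) the positions of the poles of the Mellin transform do not depend on $\kappa$, and the polar parts are holomorphic
in $\kappa$. We have found each of them for large $\re\kappa$, so we may put $\kappa=0$. The result is
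\begin{equation}
G\sim\sum_{|I|=N}u^{a_I}\,C_I\,\Psi_I(z,\zb),\qquad
C_I=\prod_{l=1}^Lg_l(I)\prod_{r\in I,\;k\notin I}\frac{\Gamma(a_k-a_r)}{\Gamma(\mu+a_r-a_k)}. \label{exp}
\end{equation}
The power series $\Psi=\Psi_{I_0}$ is
\begin{equation}
\Psi=\R_{NM}\cdots\R_{21}\R_{11}\prod_{i=1}^N[x_1y_{i1}]^{-a_{N+1-i}-b_i}, \label{Psi}
\end{equation}
where $\R_{ij}$ is the operator (\ref{R}) for the vertex $y_{ij}$, with
\[
\alpha=a_{N+1-i}+b_{i+j},\qquad \beta=\mu+a_{N+1-i}-a_{N+j}.
\]
Since $G$ is symmetric, the other $\Psi_I$ follow by permuting the $a_l$. By (A) and analytic continuation,
Eq.~(\ref{exp}) lists the poles and residues of the Mellin transform of $G$ at generic points of all of $\cal D$.

\section{Series for the Mellin--Barnes integral}

For $|z|<1$ we close all the contours in Eq.~(\ref{main}) to the right. This is possible because, by the reflection
formula, the gamma functions combine into a periodic factor and a factor of at most power growth. The poles are at
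$s_r=a_l+q$ and $t_k=-a_l+p$ with integers $p,q\ge0$. If two variables use the same $l$, the denominator makes the
residue vanish. So the variables $s$ select a subset $I$ and the variables $t$ its complement. The signs cancel, and the
r.h.s. of Eq.~(\ref{main}) equals $\sum_Iu^{a_I}C_I\Omega_I$ with the same $C_I$ as in Eq.~(\ref{exp}).

From now on $r,r'$ run over $I$ and $k,k'$ over its complement. Put
\[
c_k=a_k-\mu,\qquad \beta_{rk}=a_r-c_k .
\]
Then, with multi-indices $q=(q_r)$ and $p=(p_k)$,
\begin{gather}
\Omega_I=(1-z)^{-\sigma}\sum_{q,p}F_q\,\tilde F_p\;\zb^{|q|}z^{|p|}
\prod_{r,k}\frac{(\beta_{rk})_{q_r}(\beta_{rk})_{p_k}}{(\beta_{rk})_{q_r+p_k}}\,
\frac{(\beta_{rk}-\lambda)_{q_r+p_k}}{(\beta_{rk}-\lambda)_{q_r}(\beta_{rk}-\lambda)_{p_k}}, \label{Omega}\\
F_q=\prod_{r<r'}\frac{a_r+q_r-a_{r'}-q_{r'}}{a_r-a_{r'}}\,
\prod_r\frac{\prod_l(a_r+b_l)_{q_r}}{\prod_{r'}(1+a_r-a_{r'})_{q_r}\prod_k(\beta_{rk})_{q_r}}, \nonumber\\
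\tilde F_p=\prod_{k<k'}\frac{c_k-p_k-c_{k'}+p_{k'}}{c_k-c_{k'}}\,
\prod_k\frac{\prod_l(-c_k-b_l)_{p_k}}{\prod_{k'}(1+c_{k'}-c_k)_{p_k}\prod_r(\beta_{rk})_{p_k}}. \nonumber
\end{gather}
By (B), Eq.~(\ref{main}) will follow for small $|z|$, and then for all $z\notin[0,\infty)$, once we show that
$\Psi=\Omega$, where $\Omega=\Omega_{I_0}$.

We regard $\Omega$ as a function of $\lambda$ at fixed $a_r$, $c_k$ and $b_l$. Then
$\sigma=\sum a_r+\sum c_k+\sum b_l$ is fixed, and $\lambda$ enters only the last fraction of Eq.~(\ref{Omega}), which
tends to $1$ as $\lambda\to\infty$. At $\lambda=0$ the product over $r,k$ equals $1$, so
\begin{equation}
\Omega|_{\lambda=0}=\tilde f(z)f(\zb),\qquad f(z)=\sum_qF_qz^{|q|},\quad
\tilde f(z)=(1-z)^{-\sigma}\sum_p\tilde F_pz^{|p|}. \label{Om0}
\end{equation}
At $\lambda=\infty$ we need the two relations
\begin{equation}
\pd_z\Omega\big|_{z=0}=(1-\zb)f'(\zb),\qquad \pd_{\zb}\Omega\big|_{\zb=0}=(1-z)\tilde f'(z). \label{Ominf}
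\end{equation}

To derive the first, put $s_r=a_r+q_r$ and
\[
W_q(x)=\frac{\prod_l(x+b_l)}{\prod_r(x-s_r)\prod_k(x-c_k)} .
\]
The sum of all the residues of $W_q$ is $\sigma+|q|$. At $\lambda=\infty$, the term of the sum in Eq.~(\ref{Omega}) with
$p_k=|p|=1$ is $-zF_q\zb^{|q|}\Res_{c_k}W_q$. Therefore
\begin{equation}
\pd_z\Omega\big|_{z=0}=\sum_qF_q\zb^{|q|}\Bigl(\sum_r\Res_{s_r}W_q-|q|\Bigr). \label{step}
\end{equation}
Let $q'$ be $q$ with $q_r$ raised by one, and let $s'=a+q'$. The definition of $F_q$ gives
\[
F_q\Res_{s_r}W_q=F_{q'}\Res_{x=s'_r}\ \prod_{r'}\frac{x-a_{r'}}{x-s'_{r'}} .
\]
The r.h.s. vanishes if $q'_r=0$, and its sum over $r$ at fixed $q'$ is $|q'|F_{q'}$. So Eq.~(\ref{step}) equals
$f'(\zb)-\zb f'(\zb)$, as claimed. At $\zb=0$ we obtain the first Taylor coefficients of $f$ and $\tilde f$,
\begin{equation}
f_1=\tilde f_1=\sum_r\Res_{a_r}W_0 . \label{f1}
\end{equation}

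The first relation (\ref{Ominf}) says that $V=(1-z)\pd_z-(1-\zb)\pd_{\zb}$ annihilates $\Omega$ at $z=0$. Now exchange
the sets $\{a_r\}$ and $\{-c_k\}$, exchange $z$ and $\zb$, and change the signs of the $b_l$. This preserves the sum in
Eq.~(\ref{Omega}) and changes the sign of $\sigma$, so it multiplies $\Omega$ by $(1-z)^\sigma(1-\zb)^\sigma$. Since $V$
annihilates this factor, $V\Omega=0$ at $\zb=0$ as well. This is the second relation.

\section{Dependence on the dimension}

We now determine $\Psi$ from its poles in $\lambda$ and its limiting values. The idea is that of the recursion for
conformal blocks in Ref.~\cite{AlZam}.

The operators in Eq.~(\ref{Psi}) act on power series in scalar products. On such series
\begin{equation}
\pd_y^2=4(\lambda+1)\frac{\pd}{\pd(y^2)}+(\mbox{terms independent of }\lambda). \label{lap}
\end{equation}
At fixed $a_r,c_k,b_l$, the initial function and all the $\alpha$ and $\beta$ do not depend on $\lambda$. Let
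$\Psi^{(n)}$ be the part of $\Psi$ of degree $n$ in $z,\zb$. By Eqs.~(\ref{R}) and (\ref{lap}) it is rational in all the
parameters and bounded as $\lambda\to\infty$. Its poles in $\lambda$ come from the factors $(\beta_{rk}-\lambda)_m$ and
lie on the hyperplanes
\begin{equation}
a_k-a_r=m,\qquad m=1,2,\dots \label{poles}
\end{equation}
By Eq.~(\ref{Omega}), the same is true of $\Omega^{(n)}$.

Define a series $\psi(z)=\sum\psi_nz^n$ by the one-dimensional version of Eq.~(\ref{Psi}). Start from
$\prod_i(1-z_{i1})^{-a_{N+1-i}-b_i}$. At the step $(i,j)$ substitute $z_{ij}=\tau z_{i,j+1}+\tb z_{i+1,j}$ and average
over $\tau$, with $z_{N+1,j}=0$ and $z_{i,M+1}=z$. (This is the recursion of the inhomogeneous Beta polymer
\cite{Beta}.) We claim that
\begin{equation}
\Psi|_{\lambda=0}=\psi(z)\psi(\zb),\qquad \Psi|_{\lambda=\infty}=\psi(z+\zb-z\zb),\qquad \psi_1=f_1 . \label{limits}
\end{equation}

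For $\lambda=0$ we have $d=2$ and use complex coordinates with $x_1=1$, so that $[x_1y]=(1-y)(1-\bar y)$. The operator
$\R$ takes $(y-y_\s)^n(\bar y-\bar y_\s)^{n'}$ to its value at $y=y_\e$ multiplied by
\[
\frac{(\alpha)_{n+n'}}{(\beta)_{n+n'}}\;{}_3F_2(-n,-n',\beta-\alpha;\,\beta,\,1-\alpha-n-n';\,1)
=\frac{(\alpha)_n}{(\beta)_n}\,\frac{(\alpha)_{n'}}{(\beta)_{n'}},
\]
where we used the Pfaff--Saalsch\"utz sum. Thus $\R$ averages $y$ and $\bar y$ independently, which proves the first
equality.

For $\lambda\to\infty$, Eq.~(\ref{lap}) shows that $(-\pd^2/4)^m/(\beta-\lambda)_m$ tends to $(\pd/\pd(y^2))^m$. The sum
in Eq.~(\ref{R}) then shifts $y^2$, which is replaced by
\[
(\tau y_\e+\tb y_\s)^2+\tau\tb[y_\e y_\s]=\tau y_\e^2+\tb y_\s^2 .
\]
So $Z(y)=2x_1\cdot y-y^2$ is replaced by $\tau Z(y_\e)+\tb Z(y_\s)$. Since $[x_1y]=1-Z(y)$, $Z(x_2)=0$ and
$Z(x_3)=z+\zb-z\zb$, the second equality follows.

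For the third, put $\xi_i=a_{N+1-i}$ and $\eta_j=c_{N+j}$. Let $(\xi_i-\eta_j)E_{ij}$ be the coefficient of the linear
term $z_{ij}$ just before the step $(i,j)$. From $\langle\tau\rangle=\alpha/\beta$ we get
\[
(\xi_i-\eta_j)E_{ij}=(\xi_i+b_{i+j-1})E_{i,j-1}-(\eta_j+b_{i+j-1})E_{i-1,j},\qquad E_{i0}=1,\quad E_{0j}=0 .
\]
The rational functions
\[
Q_{ij}(x)=\frac{\prod_{l<i+j}(x+b_l)}{\prod_{i'\le i}(x-\xi_{i'})\prod_{j'\le j}(x-\eta_{j'})}
\]
satisfy this recursion, and the sums of their residues at the points $\xi$ have the required boundary values. These sums
are therefore the $E_{ij}$. Now $\psi_1=\sum_i(\xi_i+b_{i+M})E_{iM}$, and
\[
(\xi_i+b_{i+M})Q_{iM}=(x+b_{i+M})Q_{iM}-(x+b_{i+M-1})Q_{i-1,M}.
\]
The sum over $i$ telescopes, and $(x+b_L)Q_{NM}=W_0$. By Eq.~(\ref{f1}), $\psi_1=f_1$.

We can now prove $\Psi^{(n)}=\Omega^{(n)}$ by induction. For $n=0$ both are $1$, and for $n=1$ both are $f_1(z+\zb)$.
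Let $n\ge2$ and assume the equality in lower degrees. By permutation it then holds there for every $I$.

Fix a hyperplane (\ref{poles}), and let $I'$ be $I_0$ with $r$ replaced by $k$. The inequalities which define $\cal D$
are homogeneous in $(a,b,\mu)$, so the hyperplane meets $\cal D$ for all large integers $d$. At its generic point the
pole $w=2a_{I_0}+n$ of the Mellin transform of $G$ can collide only with the pole $w=2a_{I'}+n-2m$. The sum of the two
residues is an integral over a fixed small circle, which is holomorphic by (A). Hence, at $|z|=1$,
\begin{equation}
C_{I_0}\Psi^{(n)}+C_{I'}\Psi_{I'}^{(n-2m)}\quad\mbox{is regular at}\quad a_k-a_r=m, \label{cancel}
\end{equation}
where terms of negative degree are zero. The same holds with $\Omega$ in place of $\Psi$, because the corresponding
residues of the MB integrand add up to integrals over products of fixed small circles. The terms with $I'$ in the two
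statements agree by the induction hypothesis, and $C_{I_0}$ is finite and nonzero for $\mu>m$. So the polar part of
$\Psi^{(n)}-\Omega^{(n)}$ on the hyperplane vanishes for all large integers $d$. Being rational, it vanishes identically.

Thus $\Psi^{(n)}-\Omega^{(n)}$ has no poles in $\lambda$ and is bounded at infinity, so it does not depend on $\lambda$.
The induction hypothesis gives $\psi_j=f_j=\tilde f_j$ for $j<n$. Evaluating the difference at $\lambda=0$ with
Eqs.~(\ref{Om0}) and (\ref{limits}), we find
\begin{equation}
\Psi^{(n)}-\Omega^{(n)}=(\psi_n-\tilde f_n)\,z^n+(\psi_n-f_n)\,\zb^n . \label{diff}
\end{equation}
At $\lambda=\infty$, by Eqs.~(\ref{Ominf}) and (\ref{limits}), the coefficients of $z\zb^{n-1}$ and $\zb z^{n-1}$ in the
same difference are $n(\psi_n-f_n)$ and $n(\psi_n-\tilde f_n)$. These monomials are absent from Eq.~(\ref{diff}).
Hence $\psi_n=f_n=\tilde f_n$, and the difference is zero. This completes the proof of Eq.~(\ref{main}).

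\section{Conclusion}

The fishnet theory in $d$ dimensions \cite{KO} has index $h$ on all horizontal lines and $h'=d/2-h$ on all vertical
lines. For $0<h<d/2$ we put $a_l=0$ and $b_l=h$ in Eq.~(\ref{main}) and obtain
\begin{multline}
H=\frac{(1-z)^{Mh'-Nh}}{N!\,M!\,\Gamma(h)^{NL}\,\Gamma(h')^{ML}}\int\frac{d^Ns\,d^Mt}{(2\pi i)^L}\\
\times\frac{\prod_r(-\zb)^{s_r}\bigl[\Gamma(-s_r)\Gamma(h+s_r)\bigr]^L\;
\prod_k(-z)^{t_k}\bigl[\Gamma(-t_k)\Gamma(h'+t_k)\bigr]^L}
{\prod_{r\ne r'}\Gamma(s_r-s_{r'})\,\prod_{k\ne k'}\Gamma(t_k-t_{k'})\,
\prod_{r,k}\Gamma(-s_r-t_k)\Gamma(\frac d2+s_r+t_k)}. \label{hom}
\end{multline}
By Section 3 this one function gives the triangle ladder, the diamond and the half-diamond.

The terms of $H$ that survive at $z\to0$ follow from the limit $a\to0$ of $\sum_Iu^{a_I}C_I$. Writing this sum as an
integral around the points $x_r=-a_l$, we find, with $\ell=-\ln u$ and small circles around zero as contours,
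\begin{equation}
H\simeq\frac{\Gamma(\mu)^N}{N!}\oint\prod_{r=1}^N\frac{dx_r}{2\pi i}\,e^{\ell x_r}
\left[\frac{\Gamma(x_r)\Gamma(h-x_r)\Gamma(h')}{\Gamma(\mu-x_r)\Gamma(h'+x_r)\Gamma(h)}\right]^L
\prod_{r\ne r'}\frac{\Gamma(\mu+x_r-x_{r'})}{\Gamma(x_r-x_{r'})}. \label{lead}
\end{equation}
This allows a comparison with known results. For $d=4$ and $h=1$ the bracket is $1/(x_r(1-x_r))$. For $N=1$ and $M=1,2,3$
we get
\[
H_1\simeq\ell+2,\qquad H_2\simeq\tfrac12\ell^2+3\ell+6,\qquad H_3\simeq\tfrac16\ell^3+2\ell^2+10\ell+20,
\]
which are the limits of the UD functions. For $N=M=2$ we get
\[
H\simeq\tfrac1{12}\ell^4+\tfrac43\ell^3+9\ell^2+28\ell+28 .
\]
This agrees in all five coefficients with the determinant $H_1H_3-\frac13H_2^2$ of Ref.~\cite{BD}. For $d=6$ and $h=2$
the bracket is $1/(x_r(2-x_r))$, and the same four-loop diagram has
\[
H\simeq\tfrac1{192}\bigl(\ell^4+8\ell^3+39\ell^2+90\ell+75\bigr).
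\]

Equation (\ref{main}) is symmetric in the $a_l$ and in the $b_l$ separately, so up to $(L!)^2$ assignments of indices
share one function $G$. Some of its ingredients are known elsewhere. The measure for each group of variables is that of
Gustafson's integrals \cite{Gustafson}. The equality $f=\tilde f$, which we met as a by-product, is the limit $q\to1$ of
Kajihara's Euler transformation \cite{Kajihara}. Series of this type also occur as vortex partition functions
\cite{GLF}, and this analogy suggested the form of Eq.~(\ref{Omega}).

For $N=1$ the representations of Refs.~\cite{Isaev,LS,DIS} are shorter than Eq.~(\ref{main}); the gain is for many rows
in dimensions other than two and four. The proof needs indices of the form (\ref{indices}), so it does not cover unit
indices in $d\ne4$. We have not reduced Eq.~(\ref{hom}) to polylogarithms for even $d\ge6$ and integer $h$, as was done
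for one row in Ref.~\cite{DIS}.

\begin{thebibliography}{99}

\bibitem{UD} N.~I.~Usyukina and A.~I.~Davydychev, Phys.\ Lett.\ B {\bf 298} (1993) 363;
Phys.\ Lett.\ B {\bf 305} (1993) 136.

\bibitem{KV} I.~Kondrashuk and A.~Vergara, ``Transformations of triangle ladder diagrams,''
JHEP {\bf 1003} (2010) 051 [arXiv:0911.1979].

\bibitem{KK} I.~Kondrashuk and A.~Kotikov, ``Triangle UD integrals in the position space,''
JHEP {\bf 0808} (2008) 106 [arXiv:0803.3420].

\bibitem{Fourier} P.~Allendes, N.~Guerrero, I.~Kondrashuk and E.~A.~Notte Cuello, arXiv:0910.4805;
X.~Jiang, arXiv:2511.21493;
O.~Schnetz, ``Self-duality of massless scalar three-point amplitudes,'' arXiv:2602.21057.

\bibitem{Isaev} A.~P.~Isaev, ``Multi-loop Feynman integrals and conformal quantum mechanics,''
Nucl.\ Phys.\ B {\bf 662} (2003) 461 [hep-th/0303056].

\bibitem{LS} F.~Loebbert and S.~F.~Stawinski, ``Conformal four-point integrals: recursive structure, Toda equations and
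double copy,'' JHEP {\bf 11} (2024) 092 [arXiv:2408.15331].

\bibitem{DIS} S.~E.~Derkachov, A.~P.~Isaev and L.~A.~Shumilov, ``Conformal four-point ladder integrals in diverse
dimensions and polylogarithms,'' JHEP {\bf 04} (2026) 123 [arXiv:2510.04235].

\bibitem{BD} B.~Basso and L.~J.~Dixon, ``Gluing ladder Feynman diagrams into fishnets,''
Phys.\ Rev.\ Lett.\ {\bf 119} (2017) 071601 [arXiv:1705.03545].

\bibitem{BDproof} S.~Derkachov and E.~Olivucci, JHEP {\bf 02} (2021) 146 [arXiv:2007.15049];
B.~Basso, L.~J.~Dixon, D.~A.~Kosower, A.~Krajenbrink and D.-l.~Zhong, JHEP {\bf 07} (2021) 168 [arXiv:2105.10514].

\bibitem{DKO} S.~Derkachov, V.~Kazakov and E.~Olivucci, ``Basso-Dixon correlators in two-dimensional fishnet CFT,''
JHEP {\bf 04} (2019) 032 [arXiv:1811.10623].

\bibitem{DFO} S.~Derkachov, G.~Ferrando and E.~Olivucci, ``Mirror channel eigenvectors of the $d$-dimensional
fishnets,'' arXiv:2108.12620.

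\bibitem{Zam} A.~B.~Zamolodchikov, Phys.\ Lett.\ B {\bf 97} (1980) 63;
V.~Kazakov and E.~Olivucci, ``The loom for general fishnet CFTs,'' JHEP {\bf 06} (2023) 041 [arXiv:2212.09732].

\bibitem{Mellin} E.~R.~Speer, {\it Generalized Feynman Amplitudes}, Princeton University Press (1969);
M.~F.~Atiyah, Commun.\ Pure Appl.\ Math.\ {\bf 23} (1970) 145;
V.~A.~Smirnov, Commun.\ Math.\ Phys.\ {\bf 134} (1990) 109.

\bibitem{Nilsson} N.~Nilsson, Ark.\ Mat.\ {\bf 5} (1965) 463;
M.~Kashiwara and T.~Kawai, Publ.\ RIMS {\bf 17} (1981) 813;
F.~Pham, {\it Singularities of Integrals}, Springer (2011).

\bibitem{Unique} M.~D'Eramo, L.~Peliti and G.~Parisi, Lett.\ Nuovo Cimento {\bf 2} (1971) 878.

\bibitem{DO} F.~A.~Dolan and H.~Osborn, ``Conformal four point functions and the operator product expansion,''
Nucl.\ Phys.\ B {\bf 599} (2001) 459 [hep-th/0011040].

\bibitem{Baxter} R.~J.~Baxter, {\it Exactly Solved Models in Statistical Mechanics}, Academic Press (1982).

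\bibitem{AlZam} Al.~B.~Zamolodchikov, Commun.\ Math.\ Phys.\ {\bf 96} (1984) 419.

\bibitem{Beta} G.~Barraquand and I.~Corwin, Probab.\ Theory Relat.\ Fields {\bf 167} (2017) 1057;
S.~Korotkikh, ``Hidden diagonal integrability of $q$-Hahn vertex model and Beta polymer model,''
Probab.\ Theory Relat.\ Fields {\bf 184} (2022) 493.

\bibitem{KO} V.~Kazakov and E.~Olivucci, ``Biscalar integrable conformal field theories in any dimension,''
Phys.\ Rev.\ Lett.\ {\bf 121} (2018) 131601 [arXiv:1801.09844].

\bibitem{Gustafson} R.~A.~Gustafson, Trans.\ Amer.\ Math.\ Soc.\ {\bf 341} (1994) 69.

\bibitem{Kajihara} Y.~Kajihara, Adv.\ Math.\ {\bf 187} (2004) 53.

\bibitem{GLF} J.~Gomis and B.~Le Floch, ``M2-brane surface operators and gauge theory dualities in Toda,''
JHEP {\bf 04} (2016) 183 [arXiv:1407.1852].

\end{thebibliography}
\end{document}
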